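\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt,leftmargin=*}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Abar}{\overline A}
\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}\newcommand{\cE}{\mathcal E}
\newcommand{\cdir}{c_{\rm dir}}\newcommand{\cres}{c^*_{\rm reset}}
\newcommand{\argmax}{\operatorname*{arg\,max}}
\newcommand{\cl}{\operatorname{cl}}

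\title{Stale Prices and Hidden Quality:\\ Global Existence and the Limits of Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
In the reputation game of Lukyanov, Shamruk and Logina, a price awaiting revision can support hidden quality. They construct such an equilibrium near one numerical economy, for an impatient firm and costs just below a threshold. We prove that a stationary equilibrium exists for all primitives and all costs, without public randomisation. We then show that a single inequality in the zero-quality benchmark yields, at costs near the threshold, equilibria in which quality is supplied only at stale prices. When learning is slow relative to discounting, a static condition on demand gives such equilibria at every cost between the largest immediate return to quality and the threshold. With weak signals this allows any discount rate and any revision rate. Finally, we locate the failure of uniqueness in the original economy. At a large discount rate $\rho$, equilibrium is unique if the cost shortfall is at most a small multiple of $\rho^{-2}$. From a larger multiple until cost reaches the immediate return, there is a continuum of equilibria and none has a continuous quality policy.
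\end{abstract}
\clearpage

\section{Introduction}\label{sec:introduction}

A posted price may outlive the reputation that justified it. During the wait for a revision, that price governs both the firm's margin and the response of sales to quality. It may therefore reward care that a freshly chosen price would not. We ask how widely this happens in equilibrium. Two prior questions are whether the game has a stationary equilibrium away from special parameter values, and whether it has only one.

We use the model of \citet{LSL}, henceforth LSL, without changing it. A firm is either committed to high quality or chooses quality privately for each customer. The market learns about its type from purchases and from their absence. A pricing desk, which sees only the public record, resets the price at Poisson times. Two cost levels organise the analysis. The first, $c^*$, is the lowest cost at which the strategic firm can be expected never to supply quality. The second, $\cdir$, is the largest immediate sales return to quality.

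The main theorem of LSL fixes one numerical economy and a sufficiently large discount rate $\rho$. For sufficiently small $\delta>0$, it gives an equilibrium at cost $c^*-\delta$ in which quality is supplied only at a price the desk would abandon. The result extends to nearby primitives. The authors note that they establish neither existence for general primitives nor uniqueness.

Our first result, Theorem~\ref{thm:existence}, gives a stationary equilibrium for every specification of the model. The obstacle is that customers' expectations affect the return to quality non-monotonically. Several isolated expectations can be self-confirming at one state, and their averages are not. We keep only the expectations that survive small changes in continuation values. Bayes' rule and the analytic form of demand ensure that some remain at all but countably many states. A selection theorem for nonconvex sets then leads to a fixed point.

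The next two results concern the stale-price mechanism. Theorem~\ref{thm:wedge} applies to arbitrary primitives. If the largest benchmark gain from quality occurs only at prices that the desk would change, then stale-price equilibria exist at costs arbitrarily near the threshold. It does not need the curvature, slope and simple-switch properties used by LSL. Theorem~\ref{thm:range} replaces the benchmark condition by a static condition on demand and covers the whole interval $[\cdir,c^*)$, together with some lower costs. It requires learning to be slow relative to discounting, which holds for an impatient firm and also for a patient firm whose customers have weak signals. Its bounds are uniform in the revision rate.

Uniqueness is false in general, and Theorem~\ref{thm:unique} shows where it fails in LSL's economy. There the interval $(\cdir,c^*)$ has length of order $\rho^{-1}$. Equilibrium is unique on a top segment whose length is of order $\rho^{-2}$. Below a segment of the same order there is a continuum of equilibria, all with discontinuous quality policies. Thus LSL found the only equilibrium near the threshold, but no construction with continuous policies can cover more than a vanishing fraction of the interval.

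Section~\ref{sec:literature} discusses earlier work. Sections~\ref{sec:model} and~\ref{sec:benchmark} recall the game and its benchmark. Section~\ref{sec:core} states the equilibrium results and Section~\ref{sec:dynamics} their consequences for lifetime quality. Sections~\ref{sec:discussion} and~\ref{sec:conclusion} interpret them and record what remains open. All proofs are in Appendices~A--E.

\section{Related literature}\label{sec:literature}

The closest work is \citet{LSL}. The model, the cost thresholds and the stale-price mechanism are theirs. We also use their weak-star treatment of the desk's tie-breaking, their method of bounding occupation one silent spell at a time, and their martingale proof of learning. Appendix~\ref{app:unique} relies on their benchmark estimates, which we restate there. Their quality response is the unique small root of a locally decreasing gain. Our analysis deals with gains that have several roots.

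That future rents can enforce quality goes back to \citet{KleinLeffler}, and \citet{Allen} connects unobservable quality with price rigidity. \citet{Pei} studies reputation when buyers learn from earlier buyers' choices. In continuous time, \citet{Board} analyse investment in quality under Poisson news, and \citet{Faingold} give conditions for a unique Markov equilibrium under Brownian monitoring. Here beliefs jump, so the value equations are nonlocal, and they are coupled with the problem of a second forward-looking decision maker. Our cessation result is in the spirit of the impermanence theorem of \citet{Cripps}.

Existence cannot be taken for granted in games of this kind. For continuous-time stochastic games of fixed duration, \citet{Levy2013} obtains Markov equilibria with public correlation, and \citet{Levy2021} shows that they may fail to exist without it. \citet{Lovo} also use correlation for Markov equilibria of revision games. We instead use continuous selection from decomposable sets. This method was introduced for differential inclusions by \citet{Antosiewicz} and developed by \citet{Fryszkowski} and \citet{Bressan}. Our contribution at this step is to find a subcorrespondence of the equilibrium conditions to which it applies. Treating cost as an unknown of the fixed-point problem follows the proof of Browder's continuation theorem by \citet{Solan}.

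\section{The model}\label{sec:model}
\subsection{The firm, the desk, and customers}

The firm discounts at rate $\rho>0$. With probability $\mu_0\in(0,1)$ it is committed to high quality, and otherwise it is strategic. Customers arrive at Poisson rate $\nu>0$. For each one the strategic firm chooses low quality at no cost, or high quality at cost $c>0$, paid whether or not a sale follows. Prices lie in a finite menu $P\subset(0,\bar p]$. At independent Poisson times of rate $\kappa>0$, a desk resets the price to maximise expected firm profit given the public history. That history consists of purchases, revision times and prices.

Let $\mu$ be the public probability of commitment, and $a(\mu,p)$ the probability that the strategic type supplies high quality. We call $\lambda=\mu+(1-\mu)a$ the \emph{assessment}. Each customer sees a binary signal of quality with precision $q\in(1/2,1)$. She values high quality at $v>0$ and low quality at zero, and has a logistic taste shock of scale $\zeta>0$. With $d=2q-1$ and $\Lambda(z)=e^z/(1+e^z)$, her posteriors and purchase probabilities after the two signals are
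\[
 \pi_H=\frac{q\lambda}{1-q+d\lambda},\qquad
 \pi_L=\frac{(1-q)\lambda}{q-d\lambda},\qquad
 b_s=\Lambda\Big(\frac{v\pi_s-p}{\zeta}\Big).
\]
High and low quality sell with probabilities $A_H=qb_H+(1-q)b_L$ and $A_L=(1-q)b_H+qb_L$. Define, as functions of $(\lambda,p)$,
\[
 D=A_H-A_L,\quad \Abar=A_L+\lambda D,\quad g=A_H/\Abar,\quad
 R_p=p\Abar,\quad S_p=pA_L.
\]
These functions are real-analytic in $\lambda$. The sensitivity $D$ is positive on $(0,1)$ and zero at both ends. The revenues $R_p$ and $S_p$ have positive derivatives. By Bayes' rule, the drift of belief during silence and its value after a purchase are
\begin{equation}\label{eq:filter}
 \beta=-\nu\mu(1-\lambda)D,\qquad J=\mu g(\lambda,p),
 \qquad\text{so that}\quad \beta+\nu\Abar(J-\mu)=0.
\end{equation}
A reset does not move belief.

\subsection{Values and equilibrium}

The state space is $X=(0,1)\times P$, with Lebesgue measure on each copy of $(0,1)$.\footnote{The beliefs $0$ and $1$ are never reached. There, $a=0$ and a revenue-maximising reset satisfy the equilibrium conditions. Statements about uniqueness refer to $X$.} A reset kernel $r(p'\mid\mu,p)$ describes the desk's choice. Assessments and kernels are Borel functions. For a function $f$ on $X$, with $f'$ its belief derivative, put
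\[
 \cL^\lambda f=\beta f'+\nu A_L\{f(J,p)-f(\mu,p)\},\qquad
 \cK^rf=\kappa\Big\{\sum_{p'}r(p'\mid\mu,p)f(\mu,p')-f(\mu,p)\Big\}.
\]
Let $\overline\cL^\lambda$ be $\cL^\lambda$ with $\Abar$ in place of $A_L$. Write $U$ for the desk's expected profit plus $\nu c\mu/\rho$, an addition that does not affect its choice. When the desk optimises,
\begin{equation}\label{eq:U}
 \rho U=\nu\{R_p(\lambda)-c(\lambda-\mu)\}+\overline\cL^\lambda U
 +\kappa\{\max_{p'}U(\mu,p')-U\}.
\end{equation}
If $V$ is the strategic type's value, its gross gain from high quality at assessment $\lambda$ is
\[
 \Gamma_V(\mu,\lambda,p)=D(\lambda,p)\{p+V(\mu g(\lambda,p),p)-V(\mu,p)\}.
\]

As in LSL, a \emph{stationary equilibrium} is a pair $(a,r)$ with a well-defined Bayesian belief process such that, at every state, $r$ is supported on $\argmax_{p'}U(\mu,p')$ and $a$ is optimal given the net gain $\Gamma_V-c$. At $a=1$ we would have $D=0$ and a net gain of $-c$. The quality condition therefore reduces to
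\begin{equation}\label{eq:obey}
 \Gamma_V(\mu,\lambda(\mu,p),p)\leq c,\qquad\text{with equality if }\lambda(\mu,p)>\mu.
\end{equation}
The strategic Bellman equation is $\rho V=\nu S_p(\lambda)+\nu a(\Gamma_V-c)+\cL^\lambda V+\cK^rV$. Under \eqref{eq:obey} it becomes
\begin{equation}\label{eq:V}
 \rho V=\nu S_p(\lambda)+\cL^\lambda V+\cK^rV.
\end{equation}
Thus $V$ is also the payoff from always supplying low quality, and $0\leq V\leq B:=\nu\bar p/\rho$. Bellman equations hold almost everywhere, whereas \eqref{eq:obey} and desk optimality hold at every state.

A state is \emph{active} if $\lambda>\mu$ there. A \emph{stale-price equilibrium} is a stationary equilibrium whose active set has positive measure and in which $p\notin\argmax_{p'}U(\mu,p')$ at every active state $(\mu,p)$. In such an equilibrium every reset leads to a state with zero strategic quality.

\section{The zero-quality benchmark}\label{sec:benchmark}

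Set $\lambda=\mu$. The solution $U^0$ of \eqref{eq:U} does not depend on $c$. Let $\mathcal D^0$ be the set of kernels supported on its maximisers. For $r\in\mathcal D^0$, let $V^{0,r}$ solve \eqref{eq:V} and write $\Gamma^{0,r}(\mu,p)=\Gamma_{V^{0,r}}(\mu,\mu,p)$. Define
\begin{gather*}
 c^*(r)=\sup_X\Gamma^{0,r},\qquad
 \cres(r)=\sup\{\Gamma^{0,r}(\mu,p):p\in\argmax_{p'}U^0(\mu,p')\},\\
 c^*=\inf_{r\in\mathcal D^0}c^*(r),\qquad \cdir=\max_{\lambda,p}pD(\lambda,p).
\end{gather*}
If the desk's ties form a null set, nothing depends on $r$ and we omit it.

When $c<c^*$, every equilibrium has an active set of positive measure. Otherwise its values would be benchmark values, and \eqref{eq:obey} and continuity would give $c\geq c^*(r)$. When $c>\cdir$, current revenue cannot pay for quality at any state, so any quality supplied rests on a continuation reward.

We refer to the following primitives as the \emph{LSL economy}:
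\begin{equation}\label{eq:LSL}
 \zeta=1,\qquad v=6,\qquad q=11/20,\qquad P=\{5/2,3\},\qquad \nu=\kappa=1.
\end{equation}
For large $\rho$, Theorem~5.1 of LSL shows that $c^*>\max\{\cres,\cdir\}$ in this economy. It gives a stale-price equilibrium with a Lipschitz quality policy for $0<c^*-c<\bar\delta(\rho)$, where $\bar\delta(\rho)>0$ is unspecified.

\section{Equilibria with quality at inherited prices}\label{sec:core}
\subsection{Existence for arbitrary primitives}

For $\varepsilon>0$, call an equilibrium \emph{$\varepsilon$-cautious} if $\lambda=\mu$ at every state where $\Gamma_V(\mu,\mu,p)\leq c-\varepsilon$. Customers then expect no strategic quality wherever that expectation confirms itself with margin $\varepsilon$. This property lets us locate the active set.

\begin{theorem}\label{thm:existence}
For all $\zeta,v,\nu,\kappa,\rho,c>0$, all $q\in(1/2,1)$ and every finite menu $P$, a stationary equilibrium exists. For each $\varepsilon>0$ it can be chosen $\varepsilon$-cautious.
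\end{theorem}

The same construction turns a benchmark incentive at a stale price into an equilibrium. Write $\|a\|_1=\sum_p\int_0^1a(\mu,p)\,d\mu$.

\begin{theorem}\label{thm:wedge}
Fix any primitives other than cost such that $c^*(r)>\cres(r)$ for every $r\in\mathcal D^0$. For every sufficiently small $m>0$ there are a cost $c_m$ and a stale-price equilibrium at that cost with $\|a\|_1=m$.

As $m\to0$, its desk value converges locally uniformly to $U^0$. Every limit point of its cost and strategic value has the form $(c^*(r),V^{0,r})$ with $r\in\mathcal D^0$, and along the corresponding sequence active states accumulate only at maximisers of $\Gamma^{0,r}$. In particular, $c_m\to c^*$ if benchmark ties are null, and $c_m>\cdir$ for small $m$ if $c^*>\cdir$.
\end{theorem}

A price that is uniquely optimal at some belief in the benchmark remains so for small $m$. The theorem prescribes the amount of quality and lets cost adjust. It does not say on which side of $c^*$ the cost lies. The next result prescribes the cost.

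\subsection{The whole cost interval}

The normalised sensitivity $\widehat D=D/d^2$ extends continuously to $q=1/2$, where it equals $4\lambda(1-\lambda)(v/\zeta)\Lambda'((v\lambda-p)/\zeta)$. Fix $\zeta$, $v$, $P$ and a reference precision $q_0\in[1/2,1)$. We impose a condition on one-period demand at that precision.

\begin{enumerate}[label=(S)]
\item The function $p\widehat D(\lambda,p)$ has a unique maximiser $(\lambda_0,p_0)$. Some price $p_1\neq p_0$ is the unique maximiser of $R_p(\lambda)$ for all $\lambda\in[\lambda_0,J_0]$, where $J_0=\lambda_0g(\lambda_0,p_0)$.
\end{enumerate}
When $q_0=1/2$, the interval is the single point $\lambda_0$.

\begin{theorem}\label{thm:range}
Assume {\rm(S)}. For every $N>0$ and every sufficiently small $w>0$ there are $\eta,k_0>0$ with the following property. Suppose that $q>1/2$ and
\begin{equation}\label{eq:slow}
 |q-q_0|\leq\eta,\qquad \nu/\rho\leq N,\qquad d^2\nu/\rho\leq\eta.
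\end{equation}
Then, for every $\kappa>0$:
\begin{enumerate}[label=(\roman*)]
\item $c^*\geq\cdir+k_0d^4\nu/\rho$.
\item At every cost $c\in[(1-\eta)\cdir,c^*)$ there is a stale-price equilibrium whose active set lies in $[\lambda_0-w,\lambda_0+w]\times\{p_0\}$. Its desk uniquely chooses $p_1$ on $[\lambda_0-2w,J_0+2w]$.
\end{enumerate}
If $p_0$ uniquely maximises $R_p(\mu_U)$ at precision $q_0$ for some $\mu_U\in(0,1)$, then $\eta$ can be chosen so that this desk also uniquely chooses $p_0$ at $\mu_U$.
\end{theorem}

\begin{corollary}\label{cor:LSL}
Let $\zeta=1$, $v=6$ and $P=\{5/2,3\}$. Theorem~\ref{thm:range} applies to every $q_0\in[1/2,11/20]$, with $\lambda_0=1/2$, $p_0=3$, $p_1=5/2$ and $\mu_U=3/4$. Thus $\cdir<c^*$, and stale-price equilibria exist at every cost in $[\cdir,c^*)$, in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $q=11/20$, the ratio $\rho/\nu$ is sufficiently large, and $\kappa$ is arbitrary;
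\item $\rho$, $\nu$ and $\kappa$ are arbitrary, and $q$ is sufficiently close to $1/2$ given $\rho/\nu$.
\end{enumerate}
\end{corollary}

For a patient firm, anticipated quality could raise continuation values enough to justify further quality at lower beliefs. The proof limits this feedback by a maximum principle. At an active state far from $(\lambda_0,p_0)$, a purchase must raise the firm's value by a fixed amount. Such a state cannot be where value most exceeds its no-learning level.

\subsection{Uniqueness and its failure}

\begin{theorem}\label{thm:unique}
In the LSL economy there are constants $0<k_1<k_2$ and $\bar\rho$ such that the following statements hold for every $\rho>\bar\rho$.
\begin{enumerate}[label=(\roman*)]
\item If $c\geq c^*-k_1\rho^{-2}$, the stationary equilibrium is unique, apart from the desk's choice at its one point of indifference. It has zero quality if $c\geq c^*$ and is a stale-price equilibrium otherwise.
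\item If $\cdir<c\leq c^*-k_2\rho^{-2}$, there is a continuum of stale-price equilibria whose active sets differ pairwise by sets of positive measure. No stationary equilibrium has a continuous quality policy.
\item The cost $c=3D(13/25,3)$ lies in $(\cres,\cdir)$ and admits no stale-price equilibrium.
\end{enumerate}
\end{theorem}

By (i), the parabolic profile and the lifetime estimates of LSL describe the only equilibrium near the threshold. By (ii), the shortfall that a Lipschitz construction can cover is $O(\rho^{-2})$, although $c^*-\cdir$ is of order $\rho^{-1}$. By (iii), the interval in Theorem~\ref{thm:range} cannot be replaced by $(\cres,c^*)$, the interval that the benchmark alone would suggest.

\section{Learning and lifetime quality}\label{sec:dynamics}

LSL show that strategic quality eventually stops in the equilibria they construct, whose active sets are interior by design. In a general equilibrium, an optimistic assessment might support quality at arbitrarily low reputations. We show that this is impossible once quality requires a continuation reward. Let $N_H$ count the strategic firm's high-quality decisions, and let $\E_S$ denote expectation conditional on that type.

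\begin{theorem}\label{thm:learning}
For arbitrary primitives, every stationary equilibrium has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Belief converges almost surely to the indicator of the committed type.
\item If the active set at price $p$ has positive measure, then $\E_SN_H>0$ from every initial state $(\mu_0,p)$.
\item If $c>\cdir$, all active beliefs lie in a compact subinterval of $(0,1)$ that does not depend on the equilibrium. Strategic quality stops after a finite random time, and $\E_SN_H<\infty$.
\end{enumerate}
\end{theorem}

Since Theorem~\ref{thm:range} is uniform in $\kappa$, we can also vary price flexibility while holding cost fixed.

\begin{proposition}\label{prop:flex}
Under the hypotheses of Theorem~\ref{thm:range}, fix $c\in[(1-\eta)\cdir,\cdir+k_0d^4\nu/\rho)$. For every $\kappa>0$, the equilibrium of that theorem, started at $(\mu_0,p_0)$, satisfies
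\[
 0<\E_SN_H\leq\frac{\nu}{(1-\mu_0)\kappa}\Big(1+\frac1{4w^2}\Big).
\]
\end{proposition}

\section{Economic interpretation}\label{sec:discussion}

A customer relies most on her signal when she is most uncertain about quality. In the LSL economy this happens at $\lambda=1/2$. At a lower reputation, expecting more quality makes her more attentive and so raises the return to quality. Against this, a purchase then says less about the firm's type, which lowers the reputational reward. The second force wins within a distance of order $1/\rho$ of the peak gain. The active region has width of order $\sqrt{c^*-c}$, so it outgrows that distance at a shortfall of order $\rho^{-2}$. This explains the scale in Theorem~\ref{thm:unique}.

The desk's preference limits the mechanism in a different way. Anticipated quality raises demand at the old price. When quality is cheap enough, the desk wants to keep that price, as in Theorem~\ref{thm:unique}(iii). Where the price does remain stale, Proposition~\ref{prop:flex} shows that the friction matters across economies: lifetime quality is positive at each revision rate and tends to zero as prices become flexible. This compares particular equilibria and is not a welfare statement.

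\section{Conclusion}\label{sec:conclusion}

The stale-price game always has a stationary equilibrium. Quality confined to stale prices follows from one benchmark inequality, and under slow learning and a static condition it occurs throughout $[\cdir,c^*)$. In the LSL economy, uniqueness and continuity both end at a cost shortfall of order $\rho^{-2}$.

Some questions remain. We have not shown that $c^*>\max\{\cres,\cdir\}$ for every $\rho>0$ at the particular precision $q=11/20$. Theorem~\ref{thm:wedge} makes this comparison within the benchmark the only missing step for stale-price quality there. We also identify only the order of the uniqueness threshold, and not its constant.

\appendix

\section{Values under measurable assessments}\label{app:values}

Throughout the appendices we choose the time unit so that $\nu=1$. Then $\rho$ and $\kappa$ stand for $\rho/\nu$ and $\kappa/\nu$, and values are unchanged. The letters $k$ and $C$ denote small and large positive constants that may change between occurrences. An unmarked norm is the supremum norm.

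Given a lower bound $c_->0$ on cost, choose $\bar\lambda<1$ with $D(\lambda,p)(\bar p+B)<c_-$ for all $\lambda>\bar\lambda$ and $p\in P$. Call an assessment \emph{admissible} if $\mu\leq\lambda\leq\max\{\mu,\bar\lambda\}$. Every assessment satisfying \eqref{eq:obey} for some $V$ with values in $[0,B]$ is admissible.

For admissible assessments, $|\beta|$ has a common positive lower bound on each compact belief interval, and $|\beta|\leq\mu(1-\mu)$. The silence equation therefore has a unique absolutely continuous solution $\phi_t(\mu)$, given by $\int_{\phi_t(\mu)}^\mu dy/|\beta(y,p)|=t$. Public events have intensity at most $1+\kappa$, and purchases change log-odds by a bounded amount. The state process $X_t$ is thus well defined and remains in $X$. Along silent spells the map from time to belief is locally bi-Lipschitz, so null sets are occupied for zero time. In particular, changing $\lambda$ or $r$ on a null set does not change the law of the process.

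Call $f$ a \emph{test function} if it is bounded and locally Lipschitz and $\beta f'$ is bounded. For the process with generator $\cL^\lambda+\cK^r$ and any stopping time $T$, Dynkin's formula gives
\begin{equation}\label{eq:dynkin}
 f(x)=\E_x\Big[\int_0^Te^{-\rho t}(\rho-\cL^\lambda-\cK^r)f(X_t)\,dt+e^{-\rho T}f(X_T)\Big].
\end{equation}
Write $\cR h=\E\int_0^\infty e^{-\rho t}h(X_t)\,dt$, and $\overline\cR^r$ for the same operator under $\overline\cL^\lambda+\cK^r$. The \emph{residual} of $f$ in \eqref{eq:U} or \eqref{eq:V} is the right side minus the left side, evaluated at $f$.

\begin{lemma}\label{lem:values}
Let $\lambda$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item Equations \eqref{eq:U} and \eqref{eq:V} have unique bounded locally Lipschitz solutions $U^{\lambda,c}$ and $V^{\lambda,r}$. Moreover $0\leq V^{\lambda,r}\leq B$ and $|(V^{\lambda,r})'|\leq L(\mu)$, for a continuous function $L$ on $(0,1)$ independent of $\lambda$ and $r$.
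\item If a test function $f$ has residual $e$ in \eqref{eq:V}, then $V^{\lambda,r}-f=\cR e$. If it has residual $e$ in \eqref{eq:U}, then $\inf_r\overline\cR^re\leq U^{\lambda,c}-f\leq\sup_r\overline\cR^re$.
\item If admissible $\lambda_n\to\lambda$ in $L^1$, $r_n\to r$ weak-star in $L^\infty$, and $c_n\to c$, then both values converge locally uniformly.
\item If $r$ is supported on the maximisers of $U^{\lambda,c}$ and \eqref{eq:obey} holds with $V=V^{\lambda,r}$, then $(\lambda,r)$ is a stationary equilibrium. No history-dependent deviation is profitable.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Conditioning on the first public event turns each equation into a contraction on bounded Borel functions, with modulus at most $(1+\kappa)/(\rho+1+\kappa)$. The fixed point is Lipschitz in time along silence, hence locally Lipschitz in belief, and solves the equation almost everywhere. Uniqueness follows from (ii), as does $V^{\lambda,r}=\cR S\in[0,B]$. Equation \eqref{eq:V} then bounds $|\beta V'|$ by a constant. Dividing by the least admissible speed at $\mu$ gives $L$.

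(ii) Apply \eqref{eq:dynkin} to the difference, with $T=\infty$. For the desk, use a kernel maximising $U^{\lambda,c}$ for the upper bound and a kernel maximising $f$ for the lower bound.

(iii) The values are uniformly bounded and locally equi-Lipschitz. From any subsequence, extract one along which they converge locally uniformly and $\lambda_n\to\lambda$ almost everywhere. Divide each equation by its drift and integrate over a compact belief interval. The purchase successors of this interval lie in a compact subset of $(0,1)$. Every factor other than $r_n$ converges boundedly almost everywhere, hence in $L^1$, and $r_n$ enters linearly. The limits therefore solve the limiting equations, and uniqueness identifies them.

(iv) Suppose the firm supplies quality with a history-dependent probability $\alpha_t$. Dynkin's formula for $V$ under this strategy shows that its payoff is $V+\E\int_0^\infty e^{-\rho t}\alpha_t(\Gamma_V-c)\,dt$. By \eqref{eq:obey} this is at most $V$, with equality for $\alpha=a$. The same calculation with \eqref{eq:U} shows that no public reset strategy yields more than $U^{\lambda,c}$ and that $r$ attains it. Beliefs are Bayesian by \eqref{eq:filter}.
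\end{proof}

The next lemma is the maximum principle mentioned in Section~\ref{sec:core}.

\begin{lemma}\label{lem:max}
Let $V=V^{\lambda,r}$, let $f$ be a test function with residual $e$ in \eqref{eq:V}, and let $\bar e\geq0$ and $h>0$. Suppose that at almost every state $(\mu,p)$, either $e\leq\bar e$, or
\[
 (V-f)(\mu',p)\geq(V-f)(\mu,p)+h\quad\text{for some }\mu'.
\]
Then $V\leq f+\bar e/\rho$ on $X$.
\end{lemma}
\begin{proof}
Put $Z=V-f-\bar e/\rho$ and suppose that $z=\sup Z>0$. Let $z_0=\max\{z-h,0\}<z$. On the open set $\{Z>z_0\}$ the second alternative is impossible, so $(\rho-\cL^\lambda-\cK^r)Z=e-\bar e\leq0$ almost everywhere there. Applying \eqref{eq:dynkin} up to the first exit from this set gives $Z\leq z_0$ on it, a contradiction.
\end{proof}

\section{Continuous selection and exact equilibrium}\label{app:existence}

A subset of $L^1$ is \emph{decomposable} if, with any $f$ and $\tilde f$, it contains $f\mathbf 1_A+\tilde f\mathbf 1_{A^c}$ for every measurable $A$. Besides standard measurable selection, we use two theorems.
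\begin{itemize}
\item A lower semicontinuous correspondence from a separable metric space to the nonempty closed decomposable subsets of $L^1$ of a finite nonatomic measure has a continuous selection \citep{Bressan}. The case of a compact domain is due to \citet{Fryszkowski}.
\item A correspondence with closed graph and nonempty convex values, from a nonempty compact convex subset of a Hausdorff locally convex space to itself, has a fixed point \citep{Glicksberg}.
\end{itemize}

\subsection{The gain is almost never flat}

\begin{lemma}\label{lem:flat}
Let $V:X\to\mathbb R$ be any function and let $c>0$. There are only countably many states $(\mu,p)$ at which $\Gamma_V(\mu,\cdot,p)=c$ on a nondegenerate subinterval of $[\mu,1]$.
\end{lemma}
\begin{proof}
Fix $p$, and put $u=\log g(\cdot,p)$ and $z=c/D(\cdot,p)$. Both are real-analytic on $(0,1)$. Since $g=1+(1-\lambda)D/\Abar$, the function $u$ is bounded and nonconstant, whereas $z$ is unbounded. The ratio $s=z'/u'$ is therefore constant on no interval, since otherwise $z$ would be an affine function of $u$ on all of $(0,1)$. Hence every interval contains a nondegenerate compact interval $I$, with rational endpoints, on which $u'\neq0$ and $s$ is strictly monotone. It suffices to treat one such $I$.

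Write $\varphi(y)=V(e^y,p)$. If $\Gamma_V(\mu,\cdot,p)=c$ on $I$, then
\[
 \varphi(\log\mu+u(\lambda))=z(\lambda)-p+V(\mu,p)\qquad(\lambda\in I).
\]
So $\varphi$ is differentiable on the open interval $\log\mu+u(\operatorname{int}I)$, and its derivative at $\log\mu+u(\lambda)$ is $s(\lambda)$. Suppose the intervals of two such beliefs meet, say $\log\mu+u(\lambda)=\log\tilde\mu+u(\tilde\lambda)$. Then $s(\lambda)=s(\tilde\lambda)$, so $\lambda=\tilde\lambda$ and $\mu=\tilde\mu$. Distinct beliefs thus give disjoint open intervals, and there are only countably many.
\end{proof}

\subsection{A continuous quality response}

Fix $0<c_-\leq c_+$ and $\varepsilon>0$. For use in Appendix~\ref{app:unique}, also fix a Borel set $Q\subset(0,1/2)\times P$. In all other applications $Q$ is empty. Consider the two requirements
\begin{equation}\label{eq:refine}
 \begin{aligned}
 (\mu,p)\notin Q,\quad \Gamma_V(\mu,\mu,p)\leq c-\varepsilon&\quad\Longrightarrow\quad\lambda=\mu,\\
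 (\mu,p)\in Q,\quad \Gamma_V(\mu,1/2,p)\geq c+\varepsilon&\quad\Longrightarrow\quad\lambda>1/2.
 \end{aligned}
\end{equation}
Let $\mathcal V$ be the set of locally Lipschitz $V:X\to[0,B]$ with $|V'|\leq L$. Under locally uniform convergence it is convex, compact and metrisable.

\begin{lemma}\label{lem:selection}
There is a continuous map $\sigma:\mathcal V\times[c_-,c_+]\to L^1(X)$ such that $\lambda=\sigma(V,c)$ satisfies $\mu\leq\lambda\leq1$, \eqref{eq:obey} and \eqref{eq:refine} almost everywhere.
\end{lemma}
\begin{proof}
Given $(V,c)$ and $x=(\mu,p)$, put $F(t)=\Gamma_V(\mu,t,p)-c$ on $[\mu,1]$. This function is continuous and $F(1)=-c<0$. Define
\[
 \cE(x)=\cl\{F<0\}\cap\big(\cl\{F>0\}\cup\{\mu\}\big).
\]
Every point of $\cE(x)$ satisfies \eqref{eq:obey}. Call $x$ \emph{regular} if $F$ vanishes on no interval. At a regular state, the two closed sets defining $\cE(x)$ cover $[\mu,1]$. Connectedness then gives the following fact.
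\begin{itemize}
\item[$(*)$] If $F(t)<0$, and either $s=\mu$ or $F(s)>0$, then $\cE(x)$ meets the closed interval with endpoints $s$ and $t$.
\end{itemize}
Let $\cE^\circ(x)$ be $\{\mu\}$ under the first premise in \eqref{eq:refine}, $\cE(x)\cap[1/2,1]$ under the second, and $\cE(x)$ otherwise. It is a closed subset of $\cE(x)$, and by $(*)$ it is nonempty at regular states.

Let $(V_n,c_n)\to(V,c)$, and let $x$ be regular for every $(V_n,c_n)$. We claim that each $\lambda\in\cE^\circ(x)$ is a limit of points of $\cE_n^\circ(x)$. Arbitrarily near $\lambda$ there are $t$ with $F(t)<0$, and $s$ with $s=\mu$ or $F(s)>0$. These conditions hold for $F_n$ when $n$ is large. By $(*)$, there are $\lambda_n\in\cE_n(x)$ with $\lambda_n\to\lambda$. There are now three cases.
\begin{itemize}
\item If neither premise holds for $F$, neither holds for $F_n$ when $n$ is large, and $\cE^\circ_n(x)=\cE_n(x)$.
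\item If the first holds, then $\lambda=\mu$ and eventually $F_n(\mu)<0$, so $\mu\in\cE_n^\circ(x)$.
\item If the second holds, then $\lambda>1/2$. Eventually $\lambda_n>1/2$, so $\lambda_n\in\cE_n^\circ(x)$.
\end{itemize}
This proves the claim.

Let $\Sigma(V,c)$ be the set of $\lambda\in L^1(X)$ with $\lambda(x)\in\cE^\circ(x)$ almost everywhere. It is closed and decomposable. The graph of $\cE^\circ$ is Borel, because membership in either closure can be tested with rational values of $t$. Lemma~\ref{lem:flat} and measurable selection show that $\Sigma(V,c)$ is nonempty.

Finally, let $(V_n,c_n)\to(V,c)$ and $\lambda\in\Sigma(V,c)$. Choose measurably a point $\lambda_n(x)\in\cE_n^\circ(x)$ nearest to $\lambda(x)$. By Lemma~\ref{lem:flat}, all but countably many states are regular for every $n$. The claim gives $\lambda_n\to\lambda$ almost everywhere, hence in $L^1$. Thus $\Sigma$ is lower semicontinuous, and the selection theorem supplies $\sigma$.
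\end{proof}

\subsection{The fixed point}

\begin{proposition}\label{prop:fixed}
For every $m>0$ there are $c\in[c_-,c_+]$ and a stationary equilibrium at cost $c$ that satisfies \eqref{eq:refine} at every state. Moreover, $c=c_+$ if $\|a\|_1>m$, and $c=c_-$ if $\|a\|_1<m$.
\end{proposition}
\begin{proof}
Let $\mathcal M$ be the set of reset kernels, identified when equal almost everywhere. In the weak-star topology it is convex, compact and metrisable. Given $(V,r,c)\in\mathcal V\times\mathcal M\times[c_-,c_+]$, let $\lambda$ be an admissible version of $\sigma(V,c)$, and put $a=(\lambda-\mu)/(1-\mu)$. Map this triple to the set of all $(V^{\lambda,r},\tilde r,\tilde c)$ such that $\tilde c$ is the point of $[c_-,c_+]$ nearest to $c+\|a\|_1-m$, and
\[
 \sum_{p,p'}\int_0^1\tilde r(p'\mid\mu,p)\Big\{\max_{p''}U^{\lambda,c}(\mu,p'')-U^{\lambda,c}(\mu,p')\Big\}\,d\mu=0.
\]
This set is nonempty and convex, and it lies in the domain by Lemma~\ref{lem:values}(i). The mass $\|a\|_1$ is continuous in $\lambda$, since $a=0$ above $\bar\lambda$. Continuity of $\sigma$ and Lemma~\ref{lem:values}(iii) show that the graph is closed. There is therefore a fixed point. It has the stated relation between $c$ and $\|a\|_1$, and satisfies $V=V^{\lambda,r}$.

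Conditions \eqref{eq:obey} and \eqref{eq:refine} and desk optimality hold outside a Borel null set. On that set, let the desk choose its lowest optimal price, and redefine
\[
 \lambda(\mu,p)=\min\{t\geq t_0:\Gamma_V(\mu,t,p)\leq c\}.
\]
Here $t_0=1/2$ under the second premise in \eqref{eq:refine}, and $t_0=\mu$ otherwise. These Borel changes leave both values unaltered and make all the conditions hold everywhere. Lemma~\ref{lem:values}(iv) completes the proof.
\end{proof}

Theorem~\ref{thm:existence} is the case $c_-=c_+$ and $Q=\emptyset$.

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Since $D$ vanishes at both ends, the function $(\mu,p)\mapsto\Gamma_V(\mu,\mu,p)$ extends continuously by zero to $[0,1]\times P$. It depends continuously on $V\in\mathcal V$ in the supremum norm. Thus $c^*(r)$ is continuous on the weak-star compact set $\mathcal D^0$. It is positive, since otherwise every purchase would lower the bounded function $V^{0,r}$ by at least $\min P$. Hence $c^*>0$.

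Apply Proposition~\ref{prop:fixed} with $c_-=c^*/2$, $c_+=2(\bar p+B)$, $\varepsilon=m$ and $Q=\emptyset$. Index the resulting objects by $m$. No state can be active at cost $c_+$, so $\|a_m\|_1\leq m$. From any sequence $m\to0$, extract a subsequence along which $c_m\to c$, $r_m\to r$ weak-star, and $\lambda_m\to\mu$ almost everywhere. By Lemma~\ref{lem:values}(iii), $U_m\to U^0$. It follows that $r\in\mathcal D^0$, after a change on a null set, and that $V_m\to V^{0,r}$.

Passing to the limit in \eqref{eq:obey} gives $\Gamma^{0,r}\leq c$ almost everywhere. Therefore $c\geq c^*(r)>c_-$, and so $\|a_m\|_1=m$ eventually. In particular, active states exist. Each satisfies $\Gamma_{V_m}(\mu,\mu,p)>c_m-m$ by \eqref{eq:refine}. Any limit point $x$ of active states thus has $\Gamma^{0,r}(x)\geq c$. Consequently $c=c^*(r)$, and $x$ is an interior maximiser of $\Gamma^{0,r}$.

If infinitely many of these equilibria had an active state with a reset-optimal price, some such $x$ would have a reset-optimal price in the benchmark. This would give $\cres(r)\geq c^*(r)$, contrary to hypothesis. Since the initial sequence was arbitrary, the conclusions hold for all small $m$.
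\end{proof}

\section{Slow learning}\label{app:slow}

Put $n=1/\rho$. To prove Theorem~\ref{thm:range}, it suffices to take any sequence of economies and costs satisfying its inequalities with $\eta\to0$, and to establish the conclusions along a subsequence. Thus
\begin{equation}\label{eq:seq}
 q\to q_0,\qquad n\leq N,\qquad nd^2\to0,
\end{equation}
while $\kappa$ varies freely. Constants and $o(1)$ terms below are uniform in $\kappa$. The quantities $D$, $|\beta|$, $J-\mu$ and $c^*$ are $O(d^2)$, and $\cdir\geq kd^2$.

Let $R^*=\max_pR_p$. If belief never moved and quality were zero, the desk's value would be
\[
 \overline U(\mu,p)=\frac{R_p(\mu)+\kappa nR^*(\mu)}{\rho+\kappa}.
\]
This function has Lipschitz constant $O(n)$, and $\max_p\overline U=nR^*$. Its residual in \eqref{eq:U} is
\begin{equation}\label{eq:frozen}
 R_p(\lambda)-R_p(\mu)-c(\lambda-\mu)+O(nd^2).
\end{equation}

\begin{lemma}\label{lem:desk}
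Along \eqref{eq:seq}, suppose that costs are bounded and $\|\lambda-\mu\|\to0$. If $\hat p$ is the unique revenue maximiser at precision $q_0$ throughout a compact interval $I\subset(0,1)$, then eventually it is the unique maximiser of $U=U^{\lambda,c}$ throughout $I$.
\end{lemma}
\begin{proof}
By \eqref{eq:frozen} and Lemma~\ref{lem:values}(ii), $\|U-\overline U\|=o(n)$. With $M=\max_pU$, this gives $\rho M=R^*+o(1)$ and $U(J,p)-U(\mu,p)=o(1)$. Equation \eqref{eq:U} becomes
\begin{equation}\label{eq:deskslope}
 |\beta|U'(\mu,p)=R_p(\mu)-R^*(\mu)+(\rho+\kappa)\{M(\mu)-U(\mu,p)\}+o(1).
\end{equation}
Choose a compact interval $I'\subset(0,1)$ containing $I$ in its interior, and $h>0$, such that eventually $R_p\leq R_{\hat p}-2h$ on $I'$ for all $p\neq\hat p$. On $I'$ we have $kd^2\leq|\beta|\leq Cd^2$.

Put $\Delta=\max_{p\neq\hat p}U(\cdot,p)-U(\cdot,\hat p)$, and consider the relatively open subset of $I'$ where $\Delta>-h/(\rho+\kappa)$. There the right side of \eqref{eq:deskslope} is at most $-h+o(1)$ for each best rival of $\hat p$, and at least $-o(1)$ for $\hat p$. Hence $\Delta'\leq-k/d^2$ almost everywhere on that subset. If $\Delta\geq0$ at a point of $I$, it follows that $\Delta$ keeps rising as belief falls, and reaches at least $k/d^2$ at the left end of $I'$. But $|\Delta|\leq Cn$ and $nd^2\to0$.
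\end{proof}

Fix $w$ so small that $I_w=[\lambda_0-2w,J_0+2w]$ lies in $(0,1)$ and $p_1$ is the unique revenue maximiser on it at precision $q_0$.

\begin{proof}[Proof of Theorem~\ref{thm:range}(i)]
Set $\lambda=\mu$ and take $r\in\mathcal D^0$. By Lemma~\ref{lem:desk}, $r$ selects $p_1$ on $I_w$. By \eqref{eq:filter}, every $C^2$ function $h$ of belief satisfies
\begin{equation}\label{eq:second}
 \cL^\lambda h=A_L\{h(J)-h(\mu)-h'(\mu)(J-\mu)\}-\mu D(J-\mu)h'(\mu)=O(d^4\|h\|_{C^2}).
\end{equation}
In particular, the belief started at $y$ satisfies $\E(\mu_t-y)^2\leq Cd^4t$.

Let $f(\mu,p)=\{S_p(\mu)+\kappa nS_{p_1}(\mu)\}/(\rho+\kappa)$. Then $\|f\|_{C^2}\leq Cn$ and $f'\geq kn$. Its residual in \eqref{eq:V} is
\[
 \cL^\lambda f+\frac{\kappa}{\rho+\kappa}\sum_{p'}r(p'\mid\mu,p)\{S_{p'}(\mu)-S_{p_1}(\mu)\}.
\]
The first term is $O(nd^4)$ by \eqref{eq:second}. The second is bounded and vanishes on $I_w$. For $y\in[\lambda_0-w,J_0+w]$, the residual is thus at most $Cnd^4+C(\mu-y)^2$ in absolute value. Lemma~\ref{lem:values}(ii) gives $|V^{0,r}-f|(y,p)\leq Cn^2d^4$.

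By (S), $\cdir$ is eventually attained at price $p_0$ and at a belief $y$ tending to $\lambda_0$. Its successor $J$ tends to $J_0$, and $J-y\geq kd^2$. Hence
\[
 V^{0,r}(J,p_0)-V^{0,r}(y,p_0)\geq knd^2-Cn^2d^4\geq knd^2/2.
\]
Multiplying by $D(y,p_0)\geq kd^2$ gives $c^*(r)\geq\cdir+k_0nd^4$, with $k_0$ independent of $r$ and of the sequence.
\end{proof}

\begin{proof}[Proof of the rest of Theorem~\ref{thm:range}]
Take an $\varepsilon$-cautious equilibrium with $\varepsilon=\eta\cdir$. At each active state,
\begin{equation}\label{eq:both}
 \Gamma_V(\mu,t,p)\geq(1-2\eta)\cdir\qquad\text{for both }t=\mu\text{ and }t=\lambda.
\end{equation}
We first show that, along a subsequence,
\begin{equation}\label{eq:smalljump}
 \sup_{\mu\leq t,\ p}|V(\mu g(t,p),p)-V(\mu,p)|\to0.
\end{equation}
If $n\to0$ along a subsequence, this follows from $0\leq V\leq\bar pn$. Otherwise $d\to0$, and it suffices to prove $\|V-\overline U\|\to0$.

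For the lower bound, $R_p$ is increasing and $c=O(d^2)$, so \eqref{eq:frozen} gives $U\geq\overline U-o(1)$. Since $r$ maximises $U$, the residual of $U$ in \eqref{eq:V} is
\[
 c(\lambda-\mu)-\lambda D\{p+U(J,p)-U(\mu,p)\}=O(d^2).
\]
Therefore $V=U+o(1)\geq\overline U-o(1)$.

For the upper bound, fix $\alpha>0$. Where $\lambda-\mu\leq\alpha$, the residual of $\overline U$ in \eqref{eq:V} is at most $S_p(\lambda)-R_p(\mu)+o(1)\leq C\alpha+o(1)$. Where $\lambda-\mu>\alpha$, one of the points $t\in\{\mu,\lambda\}$ is at distance at least $\alpha/2$ from $\lambda_0$. By (S), eventually $pD(t,p)\leq(1-k_\alpha)\cdir$ at all such points, for some $k_\alpha>0$. Then \eqref{eq:both} and $D\leq C\cdir$ give
\[
 V(\mu g(t,p),p)-V(\mu,p)\geq(k_\alpha-2\eta)/C.
\]
The corresponding increment of $\overline U$ is $O(nd^2)$. Lemma~\ref{lem:max} therefore yields $V\leq\overline U+N\{C\alpha+o(1)\}$. As $\alpha$ was arbitrary, \eqref{eq:smalljump} follows.

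By \eqref{eq:both} and \eqref{eq:smalljump}, $pD(t,p)\geq(1-o(1))\cdir$ for $t=\mu$ and $t=\lambda$, uniformly over active states. Condition (S) now forces $p=p_0$ and $\mu,\lambda\to\lambda_0$ at those states. In particular $\|\lambda-\mu\|\to0$. Lemma~\ref{lem:desk} gives the desk's choices on $I_w$ and at $\mu_U$. The active set has positive measure because $c<c^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LSL}]
We extend the calculation in Lemma~A.1 of LSL to $0\leq d\leq1/10$. For $d>0$, one has $\pi_H-\pi_L\leq d$, with equality only at $\lambda=1/2$. A logistic interval of given length has the greatest probability when centred. Hence $D\leq d\tanh(3d/2)$, with equality only at $(1/2,3)$. For $d=0$, the function $\widehat D=24\lambda(1-\lambda)\Lambda'(6\lambda-p)$ has the same maximiser. Thus $(\lambda_0,p_0)=(1/2,3)$ and $J_0-1/2=D(1/2,3)/2\leq3/400$.

Since $\partial_\lambda\Abar\leq d+\frac32q/(1-q)\leq29/15$, on $[1/2,J_0]$ we have
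\[
 R_3\leq\frac32+\frac{29}{5}\cdot\frac3{400}<1.544,\qquad
 R_{5/2}\geq R_{5/2}(1/2)=\frac54\Big(1+\frac{\sinh\frac12}{\cosh\frac12+\cosh3d}\Big)>1.549.
\]
This proves (S). Finally, $3\Lambda(6\pi-3)>\frac52\Lambda(6\pi-\frac52)$ exactly when $e^{6\pi-3}>5-6e^{-1/2}$. At $\mu_U=3/4$ both posteriors are at least $27/38$ and satisfy this inequality. The two cases of the corollary use $q_0=11/20$ and $q_0=1/2$, respectively.
\end{proof}

\section{Uniqueness and multiplicity}\label{app:unique}

In this appendix the primitives are \eqref{eq:LSL}, $\rho$ is large, and $\delta=c^*-c$. Constants do not depend on $\rho$, $c$ or the equilibrium, and $o(1)$ refers to $\rho\to\infty$. An omitted price is $3$. Put $D_*=D(1/2)=\frac1{10}\tanh\frac3{20}$, $J_0=(1+D_*)/2$ and $I=[12/25,13/25]$.

\subsection{Preliminary estimates}

We use the following facts from Lemmas~A.1 and~A.2 and Proposition~A.3 of LSL and their proofs.
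\begin{enumerate}[label=(L\arabic*)]
\item $D\leq D_*$, with equality only at $(1/2,3)$, so $\cdir=3D_*$. At price $3$, $D$ is symmetric about $1/2$ and strictly decreasing away from it, and $D''(1/2)<0$. The function $R_3-R_{5/2}$ has one zero $\tau_0$, which lies in $(13/25,3/4)$, and has positive derivative there.
\item $U^0$ and $V^0$ have Lipschitz constants $O(1/\rho)$. One has $\rho U^0=R_p+O(1/\rho)$ uniformly, and $\rho(U^0)'=R_p'+O(1/\rho)$ on compact interior intervals. The desk has a single switch $\tau_\rho\to\tau_0$. On $I$, the value $V^0$ is $C^1$ and $\rho(V^0)'=S_p'+O(1/\rho)$.
\item $\Gamma^0$ has a unique maximiser $(\mu_*,3)$, and $\mu_*\to1/2$. On a fixed neighbourhood of $1/2$, $(\Gamma^0)''=3D''+O(1/\rho)$. Finally,
\[
 c^*=\cdir+D_*\{S(J_0)-S(1/2)\}/\rho+O(\rho^{-2}).
\]
\end{enumerate}
Fix a small closed interval $W$ centred at $1/2$ on which $D''\leq-k$ and $(\Gamma^0)''\leq-k$. Choose it so that all successors $\mu g(\lambda)$ with $\mu,\lambda\in W$ lie in a closed interval $W_J\subset I$ strictly above $W$.

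LSL show that $G(\mu)=\mu S'(\mu)$ increases on $I$. We need the stronger fact that
\begin{equation}\label{eq:G}
 G'>0\quad\text{on }(0,13/25].
\end{equation}
Indeed, $G$ is a positive combination of the two terms $\Lambda'(6\pi_s-3)\pi_s(1-\pi_s)/(1-\mu)$. The logarithmic derivative of each, multiplied by $\mu(1-\mu)$, is
\[
 \mu+1-2\pi_s-6\pi_s(1-\pi_s)\tanh(3\pi_s-\tfrac32)\geq\mu-\tfrac{13}2\max\{\pi_s-\tfrac12,0\}.
\]
This is positive for $0<\mu\leq13/25$, because $\pi_s-\frac12\leq(\mu-\frac9{20})/(\frac9{10}+\frac\mu5)$.

Consider any equilibrium with $c>\cdir$. Since $0\leq V\leq3/\rho$, an active state has $pD(\lambda,p)\geq3D_*-3D_*/\rho$. By (L1),
\begin{equation}\label{eq:active}
 p=3\quad\text{and}\quad|\lambda-1/2|\leq C_0\rho^{-1/2}\qquad\text{at every active state},
\end{equation}
for a constant $C_0$. An event occurs before time $t$ with probability at most $2t$, so $V(\mu)=\int_0^\infty e^{-\rho t}S(\lambda(\phi_t(\mu)))\,dt+O(\rho^{-2})$. Since $\mu-t\leq\phi_t(\mu)\leq\mu$, this gives
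\begin{equation}\label{eq:sandwich}
 \frac{S(\mu)}\rho-\frac C{\rho^2}\leq V(\mu)\leq\frac{S(\sup_{y\leq\mu}\lambda(y))}\rho+\frac C{\rho^2}.
\end{equation}
In particular, $V=S/\rho+O(\rho^{-2})$ on $W_J$. Combining this with (L3), we obtain, for all trial pairs $\mu\leq t$ in $W$,
\begin{align}\label{eq:expansion}
 \Gamma_V(\mu,t)-c={}&\delta-3\{D_*-D(t)\}-D(t)\{V(\mu)-S(1/2)/\rho\}\notag\\
 &+O\big(\rho^{-1}(|\mu-\tfrac12|+|t-\tfrac12|)+\rho^{-2}\big).
\end{align}

Lastly, for $h\geq0$ supported in $[1/4,7/8]\times P$, put $\|h\|_\rho=\sup_{\mu,p}\int_{\mu-1/\rho}^\mu h(y,p)\,dy$. For every reset kernel,
\begin{equation}\label{eq:occupation}
 k\|h\|_\rho\leq\|\cR h\|\leq C\|h\|_\rho\leq C\|h\|_1,
\end{equation}
and likewise for $\overline\cR^r$. To see this, note that $k\leq|\beta|\leq1$ near the support. A silent spell starting at $(\mu,p)$ contributes at most $C\int_0^\mu e^{-\rho(\mu-y)}h(y,p)\,dy\leq C\|h\|_\rho$, and the expected discounted number of spells is at most $1+2/\rho$. For the lower bound, start at the top of a window of length $1/\rho$. With probability at least $1/2$ it is crossed without an event, in time at most $C/\rho$.

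\subsection{Proof of Theorem~\ref{thm:unique}(i)}

Assume $\delta\leq k_1\rho^{-2}$, where $k_1\leq1$ will be chosen last. Then $c>\cdir$. Theorem~\ref{thm:existence} gives existence. In Steps 1--3 we take an arbitrary equilibrium with at least one active state. Its cost is then bounded.

\emph{Step 1: active beliefs tend to $1/2$.} Put $\psi(\mu)=S(2J_0\mu)-S(\mu)$. Since $\mu\psi'(\mu)=G(2J_0\mu)-G(\mu)$, inequality \eqref{eq:G} makes $\psi$ strictly increasing on $[0,1/2]$. Let $f=S_p/\rho$. At an active state,
\[
 V(J)-V(\mu)=c/D(\lambda)-3\geq(c-\cdir)/D_*\geq\psi(1/2)/\rho-C\rho^{-2}.
\]
Also $g(\lambda)=2J_0+o(1)$ by \eqref{eq:active}. Hence
\begin{equation}\label{eq:ladder}
 \rho\{(V-f)(J)-(V-f)(\mu)\}\geq\psi(1/2)-\psi(\mu)-o(1).
\end{equation}
Fix $\alpha>0$. Active states with $\mu<1/2-\alpha$ satisfy the second alternative of Lemma~\ref{lem:max}. At all other states, the residual $S_p(\lambda)-S_p(\mu)+O(1/\rho)$ of $f$ is at most $C\alpha+o(1)$. Since $\alpha$ is arbitrary, $\rho(V-f)\leq o(1)$. With \eqref{eq:sandwich}, this makes the left side of \eqref{eq:ladder} $o(1)$. Thus $\mu,\lambda\to1/2$ uniformly over active states, and we may assume that both lie in $W$.

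\emph{Step 2: the equilibrium is within $O(\delta)$ of the benchmark.} Let $H=\|\lambda-\mu\|_\rho$. By Step 1, $\rho H=o(1)$. The residual of $U^0$ in \eqref{eq:U} is $O(\lambda-\mu)$, so $\|U-U^0\|\leq CH$ by Lemma~\ref{lem:values}(ii) and \eqref{eq:occupation}. By (L1) and (L2), $|U^0(\mu,3)-U^0(\mu,5/2)|\geq k|\mu-\tau_\rho|/\rho$. The desk therefore follows its benchmark rule outside a band around $\tau_\rho$ of length $C\rho H$. This band lies above $I$.

The residual of $V^0$ in \eqref{eq:V} is $e_1+e_2$. The change of assessment contributes
\[
 e_1=S_p(\lambda)-S_p(\mu)+O((\lambda-\mu)/\rho),\qquad\text{so}\quad k(\lambda-\mu)\leq e_1\leq C(\lambda-\mu).
\]
The change of reset rule contributes $e_2$, which is $O(1/\rho)$ and supported in the band. Thus $V-V^0=Z_1+Z_2$ with $Z_i=\cR e_i$, and \eqref{eq:occupation} gives
\[
 Z_1\geq0,\qquad kH\leq\|Z_1\|\leq CH,\qquad\|Z_2\|\leq CH.
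\]
From $I$ the band can be reached only after a purchase, so $|Z_2|\leq CH/\rho$ on $I$. From $W_J$ it takes time at least $k$ to reach $W$, so $Z_1\leq Ce^{-k\rho}H$ on $W_J$. Stopping at the first entry into the closure of the active set shows that $\|Z_1\|$ is the supremum of $Z_1$ over active states. At an active state with $Z_1\geq\|Z_1\|/2$, we conclude that
\begin{equation}\label{eq:top}
 c=\Gamma_V(\mu,\lambda)\leq\Gamma_{V^0}(\mu,\lambda)-kH.
\end{equation}

For $\mu\leq t$ in $W$, (L2) and \eqref{eq:G} give
\begin{equation}\label{eq:muslope}
 \partial_\mu\Gamma_{V^0}(\mu,t)=\frac{D(t)}{\rho\mu}\{G(\mu g(t))-G(\mu)\}+O(\rho^{-2})\geq\frac k\rho.
\end{equation}
Integrating from $\mu$ to $t$ and using (L3),
\[
 \Gamma_{V^0}(\mu,t)\leq c^*-k(t-\mu_*)^2-k(t-\mu)/\rho.
\]
With \eqref{eq:top} this yields $H\leq C\delta$. Therefore $\|U-U^0\|+\|V-V^0\|\leq C\delta$, and every active state satisfies
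\[
 (\lambda-\mu_*)^2+(\lambda-\mu)/\rho\leq C\delta.
\]
This requires $\delta>0$, which proves the assertion for $c\geq c^*$. For $\delta>0$ we have $\rho\delta\leq\sqrt\delta$. All active $\mu$ and $\lambda$ then lie in the interval $W_\delta=[\mu_*-C\sqrt\delta,\mu_*+C\sqrt\delta]\subset W$, where the desk uniquely chooses $5/2$.

\emph{Step 3: the gain and the desk's price gap are monotone.} Let $\mu\leq t$ lie in $W_\delta$. By (L2), $\partial_t\Gamma_{V^0}(\mu,t)$ differs from its value at $\mu=t$ by $O(\sqrt\delta/\rho+\rho^{-2})$. That value is $(\Gamma^0)'(t)-\partial_\mu\Gamma_{V^0}(t,t)\leq C\sqrt\delta-k/\rho$, by (L3) and \eqref{eq:muslope}.

On $W_J$ the assessment and reset rule are those of the benchmark. Subtracting the two versions of \eqref{eq:V} gives $|(V-V^0)'|\leq C\rho\delta$ there. Hence, for small $k_1$ and large $\rho$,
\begin{equation}\label{eq:descent}
 \partial_t\Gamma_V(\mu,t)\leq-\frac k\rho+C(\sqrt\delta+\rho\delta+\rho^{-2})\leq-\frac k{2\rho}
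\end{equation}
for almost every such $t$. In the same way, subtracting the two versions of \eqref{eq:U} gives $|(U-U^0)'|\leq C\rho\delta$ on a fixed neighbourhood of $\tau_0$. For small $k_1$, the gap $U(\cdot,3)-U(\cdot,5/2)$ has slope at least $k/\rho$ there. The desk thus has exactly one switch.

\emph{Step 4: two equilibria coincide.} Let $\delta>0$, and mark a second equilibrium with tildes. Both have active states. Put $h=\|\lambda-\tilde\lambda\|_1$. Where $\lambda>\tilde\lambda$, condition \eqref{eq:obey} gives $\Gamma_V(\mu,\lambda)=c\geq\Gamma_{\tilde V}(\mu,\tilde\lambda)$. By \eqref{eq:descent}, $\lambda-\tilde\lambda\leq C\rho\|V-\tilde V\|$. Exchanging roles and integrating over $W_\delta$,
\[
 h\leq C\rho\sqrt\delta\,\|V-\tilde V\|.
\]

The Bellman equations bound the Lipschitz constants of $\tilde U$ and $\tilde V$ on $I$ by $C$. The residual of $\tilde U$ in the equation for $U$ is therefore $O(|\lambda-\tilde\lambda|)$, and $\|U-\tilde U\|\leq Ch$. By Step 3, the two switches are at most $C\rho h$ apart. The residual of $\tilde V$ in the equation for $V$ is $O(|\lambda-\tilde\lambda|)$, plus a term $O(1/\rho)$ supported between the switches. Thus $\|V-\tilde V\|\leq Ch$ by \eqref{eq:occupation}.

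Together these give $h\leq C\sqrt{k_1}\,h$, so $h=0$ when $k_1$ is small. The values and switches then agree. The pointwise bound above gives $\lambda=\tilde\lambda$ at every state. \qed

\subsection{Proof of Theorem~\ref{thm:unique}(ii)}

Now $k_2\rho^{-2}\leq\delta<c^*-\cdir=O(1/\rho)$, with $k_2>1$ large.

\emph{A continuum of equilibria.} Consider a belief $\mu$ with $\Gamma_V(\mu,\mu)>c-\delta/2$ in some equilibrium. As in \eqref{eq:active}, $y=|\mu-1/2|=O(\rho^{-1/2})$. By \eqref{eq:expansion} and the lower bound in \eqref{eq:sandwich},
\[
 ky^2\leq3\delta/2+Cy/\rho+C\rho^{-2}.
\]
Since $\rho^{-1}\leq\sqrt\delta$, this implies $y<C_1\sqrt\delta$ for a constant $C_1$.

Let $I_\delta=[1/2-2C_1\sqrt\delta,\,1/2-C_1\sqrt\delta]$, and let $Q$ be any Borel subset of $I_\delta\times\{3\}$. Apply Proposition~\ref{prop:fixed} with this $Q$, with $c_-=c_+=c$, and with $\varepsilon=\delta/2$. By \eqref{eq:refine} and the preceding paragraph, no state of $I_\delta\times\{3\}$ outside $Q$ is active, and all active states have $|\mu-1/2|\leq2C_1\sqrt\delta$.

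At an active state, \eqref{eq:expansion} with $t=\lambda$ and the lower bound in \eqref{eq:sandwich} now give $|\lambda-1/2|\leq C\sqrt\delta$. The upper bound in \eqref{eq:sandwich} then gives $V(\mu)\leq S(1/2)/\rho+C\sqrt\delta/\rho$ on $I_\delta$. A third use of \eqref{eq:expansion} shows that
\[
 \Gamma_V(\mu,1/2)-c\geq\delta-C\sqrt\delta/\rho\geq\delta/2\qquad(\mu\in I_\delta)
\]
when $k_2$ is large. By \eqref{eq:refine}, every state of $Q$ is active. The active part of $I_\delta\times\{3\}$ is therefore exactly $Q$. Since $\|\lambda-\mu\|=o(1)$, Lemma~\ref{lem:desk} makes $5/2$ the desk's unique choice on $I$, so this is a stale-price equilibrium. Letting $Q$ range over closed subintervals of positive length gives the continuum.

\emph{No continuous equilibrium.} Suppose that $\lambda(\cdot)$ is continuous. On $(0,1/2-C_0\rho^{-1/2})$, the active set is both open and relatively closed, by \eqref{eq:active}. It cannot be the whole interval. If it were, a small enough initial belief would stay in the interval through arbitrarily many successive purchases, each raising the bounded function $V$ by at least $c-\cdir$. So this part of the active set is empty.

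Since $c<c^*$, active beliefs exist, and their infimum $\mu_1$ lies in the interior of $W$. Continuity gives $\lambda(\mu_1)=\mu_1$ and $\Gamma_V(\mu_1,\mu_1)=c$. For $\mu\leq\mu_1$, \eqref{eq:sandwich} gives $V(\mu)=S(\mu)/\rho+O(\rho^{-2})$. Take $\mu=\min\{\mu_1,1/2\}$ and $y=1/2-\mu$. Then \eqref{eq:obey} and \eqref{eq:expansion} imply $\delta\leq Cy^2+Cy/\rho+C\rho^{-2}$. For large $k_2$, it follows that $\mu_1\leq1/2-k\sqrt\delta$, and so $D'(\mu_1)\geq k\sqrt\delta$.

Equation \eqref{eq:V} gives $|\beta|V'=S(\lambda)-\rho V+O(1/\rho)$. The right side is $O(1/\rho)$ on $W_J$ and, by continuity, near $\mu_1$. Hence, for $\mu_1\leq\mu<t$ with $t$ close enough to $\mu_1$,
\[
 \Gamma_V(\mu,t)-\Gamma_V(\mu_1,\mu_1)\geq(k\sqrt\delta-C/\rho)(t-\mu_1)>0.
\]
There are active beliefs $\mu\downarrow\mu_1$, and their assessments $t=\lambda(\mu)$ tend to $\mu_1$. They violate \eqref{eq:obey}. \qed

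\subsection{Proof of Theorem~\ref{thm:unique}(iii)}

Let $c=3D(13/25)<\cdir$. Direct evaluation gives
\[
 0.044<c<0.045,\qquad \tfrac52D_*<0.038,\qquad R_3(13/25)>1.587,\qquad R_{5/2}(1/2)<1.550.
\]
In the benchmark and in every equilibrium, $\Gamma_V=pD+O(1/\rho)$. Since $\tau_\rho\to\tau_0>13/25$, (L1) gives $\cres<c$ for large $\rho$.

No state with price $5/2$ is active. At price $3$ and $\mu\in[0.49,0.51]$, the gain at $\lambda=\mu$ exceeds $c$, so the state is active. There $3D(\lambda)=c+O(1/\rho)$ and $\lambda\geq0.49$, which forces $\lambda\to13/25$ uniformly. The first-event estimate used for \eqref{eq:sandwich}, applied to $U$, now gives
\[
 \rho U(1/2,3)\to R_3(13/25)-c/50>1.58,\qquad \rho U(1/2,5/2)\to R_{5/2}(1/2)<1.55.
\]
The desk therefore strictly prefers the current price at the active state $(1/2,3)$. \qed

\section{Proofs on learning and lifetime quality}\label{app:learning}

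\begin{proof}[Proof of Theorem~\ref{thm:learning}]
(i) Every equilibrium assessment is admissible, so the martingale argument of LSL applies. Under the public law, $\mu_t$ is a martingale in $[0,1]$ whose predictable quadratic variation grows at rate $\Abar(J-\mu)^2$. On a compact interval $K\subset(0,1)$, this rate is at least some $m_K>0$. Hence
\begin{equation}\label{eq:time}
 \E\int_0^\infty\mathbf 1_K(\mu_t)\,dt\leq\frac1{4m_K}.
\end{equation}
The almost sure limit of $\mu_t$ therefore lies in $\{0,1\}$. It is the conditional probability of commitment given the whole public history, so it equals the indicator of that type.

(ii) On compact belief intervals, purchases raise belief by an amount bounded away from zero. With positive probability, finitely many purchases in quick succession lift belief above a compact set of active beliefs of positive measure, and silence then carries it through that set before any reset. The time spent in the set is positive, so $\E_SN_H=\E_S\int_0^\infty a(X_t)\,dt>0$.

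(iii) Active beliefs are at most $\bar\lambda$, so we need only a lower bound. Since $D\leq1$, every active state satisfies
\begin{equation}\label{eq:step}
 V(J,p)-V(\mu,p)\geq c-\cdir>0.
\end{equation}
Let $\hat p$ maximise $S_p(0)$, and put $z_p=\{S_p(0)+\kappa S_{\hat p}(0)/\rho\}/(\rho+\kappa)$ and $\bar g=\max g$. By \eqref{eq:filter}, $\cL^\lambda\mu=-\lambda D(J-\mu)\leq0$. Concavity then gives $\cL^\lambda\mu^s\leq0$ for $0<s\leq1$.

Let $C_2=\max_p\|S_p'\|/\rho$, and choose $s\in(0,1]$ with $C_2(\bar g^s-1)\leq(c-\cdir)/2$. The function $f=z_p+C_2\mu^s$ has nonpositive residual in \eqref{eq:V} at inactive states. At active states, a purchase raises $V-f$ by at least $(c-\cdir)/2$, by \eqref{eq:step}. Lemma~\ref{lem:max} gives
\[
 V\leq z_p+C_2\mu^s.
\]

The desk's profit averages the two types' bounded values with weights $\mu$ and $1-\mu$, so $|U-V|\leq C\mu$. Every price $p'$ it chooses thus has $V(\mu,p')\geq V(\mu,\hat p)-2C\mu$. Let $\hat r$ always select $\hat p$, and put $C_3=2\kappa C/\rho$ and $Z=V-z_p+C_3\mu$. Then
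\[
 (\rho-\cL^\lambda-\cK^{\hat r})Z\geq S_p(\lambda)-S_p(0)-2\kappa C\mu+\rho C_3\mu\geq0.
\]
By \eqref{eq:dynkin}, $V\geq z_p-C_3\mu$. The two bounds imply $V(J,p)-V(\mu,p)\leq C_2(\bar g\mu)^s+C_3\mu$. This contradicts \eqref{eq:step} for all $\mu$ below a constant that depends only on the primitives. Cessation now follows from (i). Finiteness of $\E_SN_H$ follows from \eqref{eq:time}, since $\E_S\leq\E/(1-\mu_0)$ on nonnegative variables.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flex}]
By Theorem~\ref{thm:range}(i), the cost is below $c^*$ for every $\kappa$. Positivity follows from Theorem~\ref{thm:learning}(ii).

Let $T_1<T_2<\cdots$ be the resets that occur at active states, and let $N_r$ be their number. At $T_j$ the price becomes $p_1$. It stays there at least until the time $T_j'$ at which belief next leaves $I_w$. If $T_{j+1}<\infty$, then $T_j'\leq T_{j+1}$ and $|\mu_{T_j'}-\mu_{T_j}|\geq w$. Orthogonality of martingale increments gives $w^2\E(N_r-1)^+\leq1/4$ under the public law. Resets have intensity $\kappa$, so the expected time spent at active states is
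\[
 \frac{\E N_r}\kappa\leq\frac1\kappa\Big(1+\frac1{4w^2}\Big).
\]
Using $a\leq1$, conditioning on the strategic type and restoring $\nu$ gives the bound.
\end{proof}

\end{document}
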